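# Passage of a heavy-tailed Lévy process over a high level: necessary and sufficient conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a Lévy process which drifts to $-\infty$ and is conditioned to pass above a high level. Doney, Klüppelberg and Maller found the joint limit law of the overshoot, the position before passage, the passage time and the path. They assumed subexponential ascending ladder heights and regular variation on the negative side. We assume neither. For an arbitrary negative tail we characterise, through the Lévy triplet, the heavy-tailed regime in which the normed overshoot converges, and we obtain total variation, local and functional approximations in that regime. Conversely, we show that a limit law for the depth before passage alone, if it charges $(0,\infty)$, forces all the hypotheses of Doney, Klüppelberg and Maller. Examples show that subexponentiality cannot be removed from the Gumbel case of the overshoot criterion.

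## 1. Introduction

A Lévy process which drifts to $-\infty$ seldom crosses a high level, and the way it does so depends on its positive jumps. Three situations are usually distinguished: the Cramér case (Bertoin and Doney [4]), the convolution equivalent case (Klüppelberg, Kyprianou and Maller [15]), and the subexponential case. This paper concerns the last.

Asmussen and Klüppelberg [1] described the conditioned path of a subexponential random walk or compound Poisson process with finite mean, in total variation; see also Blanchet and Liu [6]. Klüppelberg and Kyprianou [14] treated a special infinite mean case. The closest work to ours is Doney, Klüppelberg and Maller [10], Theorems 3.1 and 3.2. They assume that

- the ascending ladder height measure is subexponential, and
- the truncated mean of the descending ladder heights is regularly varying with index $\gamma\in[0,1)$.

They then show that the normed overshoot converges exactly when the positive Lévy tail lies in a maximum domain of attraction, and in that case they obtain local and functional limit theorems. For an irregular negative tail, Denisov, Foss and Korshunov [8] express the passage probability of a random walk through a renewal measure. In terms of the step distribution they determine it up to a factor 2.

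We keep only the drift to $-\infty$, and prove two theorems. The first allows any negative tail, including the boundary case $\gamma=1$. It gives the overshoot criterion, the exact asymptotics of the passage probability, and all subsequential limits of the conditioned path. In the Fréchet case the criterion differs from that of [10], whose condition is in general neither necessary nor sufficient. The second theorem is a converse of Mercerian type. It deduces both standing hypotheses of [10], and the domain of attraction condition, from the convergence of one marginal distribution.

Section 2 fixes notation and Section 3 states the results, which are proved in Sections 4–6. Section 7 contains the examples and the random walk versions.

## 2. Setting up

Let $X$ be a real Lévy process with $X_0=0$ and Lévy measure $\Pi$. Put
$$X^*=-X,\qquad \overline X_t=\sup_{s\le t}X_s,\qquad M=\overline X_\infty,\qquad F(x)=\Pi((x,\infty)).$$
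Our only standing assumptions are
$$X_t\to-\infty\ \text{ a.s.},\qquad F(x)>0\ \text{ for all }x>0. \tag{2.1}$$
For $u>0$ define
$$\tau_u=\inf\{t:X_t>u\},\qquad Z^{(u)}=-X_{\tau_u-},\qquad O^{(u)}=X_{\tau_u}-u .$$
Let $\psi(u)=P(\tau_u<\infty)=P(M>u)$ and $P^{(u)}=P(\,\cdot\mid\tau_u<\infty)$. Unspecified limits are as $u\to\infty$. By the strong Markov property, under $P^{(u)}$,
$$M-u=O^{(u)}+M', \tag{2.2}$$
where $M'$ has the unconditioned law of $M$ and is independent of $O^{(u)}$.

The negative side enters through a subordinator $S$ and a function $A$. If $E|X_1|<\infty$, put $S_t=|EX_1|t$ and $A\equiv|EX_1|$. Otherwise put
$$S_t=\sum_{s\le t}|\Delta X_s|\mathbf 1_{\{\Delta X_s\le-1\}},\qquad A(x)=\int_0^x\Pi((-\infty,-(y\vee1)])\,dy .$$
In both cases $S$ has Laplace exponent $\Phi(\lambda)=\lambda^2\int_0^\infty e^{-\lambda x}A(x)\,dx$.

Write $\mathrm{RV}(\gamma)$ for regular variation at infinity with index $\gamma$, and $\mathcal L$ for the class of long-tailed functions. Write $T\in\mathcal S$ if $T$ is asymptotic to the tail of a subexponential distribution. By Karamata's theorem [5], for $\gamma\in[0,1]$ we have $A\in\mathrm{RV}(\gamma)$ if and only if $\Phi$ is regularly varying at $0$ with index $1-\gamma$.

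We use four known results.

**(A) Wiener–Hopf factorisation** ([3], Chapter VI; [11]). With a suitable normalisation of local time, the descending ladder height process is an unkilled subordinator whose potential measure $G$ satisfies
$$\int_0^\infty P(\overline X_t\in dy,\ \overline X_t-X_t\in dw)\,dt=P(M\in dy)\,G(dw). \tag{2.3}$$
Let $\phi$ be its Laplace exponent, so that $\int e^{-\lambda w}G(dw)=1/\phi(\lambda)$, and put
$$J(u)=\int_{[0,\infty)}F(u+w)\,G(dw).$$
By Vigon's identity [17], $J$ is the Lévy tail of the ascending ladder height process divided by its killing rate.

**(B)** $\phi(\lambda)\sim\Phi(\lambda)$ as $\lambda\downarrow0$. This is the Laplace transform version of Proposition 4.3 of [10] and of the finite mean identity quoted just before it. Thus the standing hypotheses of [10] read: $J\in\mathcal S$, and $A\in\mathrm{RV}(\gamma)$ with $\gamma\in[0,1)$.

**(C)** If $J\in\mathcal S$ then $\psi\sim J$ ([15], Lemma 3.5).

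**(D) Residual lifetimes** ([2]; [7], Chapter 1). Let $T>0$ decrease to $0$, and suppose that $T(u+xa(u))/T(u)$ converges weakly to the tail of a non-degenerate law. After replacing $a$ by an asymptotically proportional function, one of the following holds.

- $T\in\mathrm{RV}(-\alpha)$ with $\alpha>0$, and $a(u)=u$. We then let $\Theta$ have the gamma density $\theta^{\alpha-1}e^{-\theta}/\Gamma(\alpha)$.
- $T\in\mathrm{MDA}(\Lambda)$, the Gumbel domain, with auxiliary function $a(u)\sim\int_u^\infty T(y)\,dy/T(u)$. Here $a(u)=o(u)$, and $a(u+xa(u))\sim a(u)$ locally uniformly in $x$. We then put $\Theta=1$.

In both cases
$$\frac{T(u+xa(u))}{T(u)}\to Ee^{-\Theta x}, \tag{2.4}$$
locally uniformly for $x>-1$ in the first case and for $x\in\mathbb R$ in the second. Moreover $T\in\mathcal L$ if and only if $a(u)\to\infty$.

## 3. Main results

The criterion consists of two alternative conditions on the Lévy triplet.

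**(i)** For some $\alpha>0$, with $\Theta$ gamma distributed with parameter $\alpha$,
$$F(u)/E\Phi(\Theta/u)\in\mathrm{RV}(-\alpha).$$
In this case put $a(u)=u$.

**(ii)** $F\in\mathrm{MDA}(\Lambda)$ and $F(u)/\Phi(1/a(u))\in\mathcal S$, where $a(u)=\int_u^\infty F(y)\,dy/F(u)$. In this case put $\Theta=1$.

The denominator in (i) equals $\alpha|EX_1|/u$ if the mean is finite, and $\int_{(-\infty,-1]}\{1-(1+|y|/u)^{-\alpha}\}\Pi(dy)$ otherwise. In either case define
$$r(u)=1/\Phi(1/a(u)),\qquad \varphi_u(\lambda)=r(u)\Phi(\lambda/a(u)).$$
The $\varphi_u$ are concave, and $1\wedge\lambda\le\varphi_u(\lambda)\le1\vee\lambda$. So every sequence $u_n\to\infty$ has a subsequence along which $\varphi_{u_n}$ converges on $(0,\infty)$ to a Bernstein function $\varphi$ with $\varphi(1)=1$.

Given $\Theta=\theta$, take the following random elements to be independent:

- exponential variables $U$, $W_u$ and $W$, with rates $\theta$, $\varphi_u(\theta)$ and $\varphi(\theta)$;
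- a subordinator $D$ with Laplace exponent $\varphi(\theta+\cdot)-\varphi(\theta)$;
- a process $\widetilde X$, which is a copy of $X$ if $E|X_1|<\infty$, and otherwise a copy of $X$ in which each jump $y\le-1$ is retained independently with probability $e^{\theta y/a(u)}$.

Let $\mathbf X^{(u)}(s)=X^*_{s\tau_u}/a(u)$ for $0\le s<1$, and $\mathbf X^{(u)}(1)=Z^{(u)}/a(u)$. In $\mathbb R^3\times\mathbb D[0,1]$, with the Skorokhod topology on paths, put
$$\mathbf Y^{(u)}=\Big(\frac{Z^{(u)}}{a(u)},\frac{O^{(u)}}{a(u)},\frac{\tau_u}{r(u)},\mathbf X^{(u)}\Big),\qquad \mathbf Y_\varphi=\big(D_W,U,W,(D_{sW})_{0\le s\le1}\big).$$

**Theorem 3.1.** *Assume (2.1).*

*(1) The following are equivalent.*

- *(a) For some $a(u)\to\infty$, under $P^{(u)}$, $O^{(u)}/a(u)$ has a non-degenerate limit law and $Z^{(u)}/a(u)$ is tight as $u\to\infty$.*
- *(b) $J\in\mathcal S$, and either $J\in\mathrm{RV}(-\alpha)$ for some $\alpha>0$ or $J\in\mathrm{MDA}(\Lambda)$.*
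- *(c) Condition (i) or condition (ii) holds.*

*If the limit in (a) is a Pareto law, the tightness requirement can be omitted. When (a)–(c) hold,*
$$\psi(u)\sim\frac{F(u)}{E\Phi(\Theta/a(u))}. \tag{3.1}$$

*(2) Suppose (a)–(c) hold, and write $r=r(u)$. For every $x\ge0$, uniformly over measurable sets $B$,*
$$P^{(u)}\big((\tau_u,X_{[0,\tau_u)})\in B,\ O^{(u)}>xa(u)\big)-P\big((rW_u,\widetilde X_{[0,rW_u)})\in B,\ U>x\big)\to0. \tag{3.2}$$
*Further, $P^{(u)}(Z^{(u)}\ge0)\to1$. Restricted to this event, $\tau_u$ has a $P^{(u)}$-density $g^{(u)}$, and for every $t_0>0$,*
$$\sup_{t\ge t_0}\Big|rg^{(u)}(rt)-E\big[\varphi_u(\Theta)e^{-t\varphi_u(\Theta)}\big]\Big|\to0. \tag{3.3}$$

*(3) Suppose (a)–(c) hold. If $u_n\to\infty$ and $\varphi_{u_n}\to\varphi$, then $\mathbf Y^{(u_n)}$ converges weakly under $P^{(u_n)}$ to $\mathbf Y_\varphi$. The whole family $\mathbf Y^{(u)}$ converges if and only if $A\in\mathrm{RV}(\gamma)$ for some $\gamma\in[0,1]$, and then $\varphi(\lambda)=\lambda^{1-\gamma}$.*

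*In case (i), the same condition is necessary and sufficient for $\tau_u$ to have a non-degenerate limit law under some scaling. In case (ii), $\tau_u/r(u)$ converges to a standard exponential variable whatever the negative tail.*

**Remark 3.1.** (a) Let $\gamma\in(0,1)$, and let $h_t$ be the density at time $t$ of the subordinator with exponent $\lambda^{1-\gamma}$. Then $(D_W,U,W)$ has density $h_t(z)E[\Theta^{2-\gamma}e^{-\Theta(z+x)}]$. These are the laws (3.10) and (3.11) of [10], obtained here without a non-lattice assumption. For $\gamma=0$ we have $D_t=t$. For $\gamma=1$ we have $D=0$, and $W$ is standard exponential and independent of $U$.

(b) If $E\Phi(\Theta/u)$ is regularly varying, uniqueness of Laplace transforms shows that all limits $\varphi$ equal the same power, so $A$ is regularly varying. Hence, for irregular $A$, condition (i) and regular variation of $F$ exclude each other. Both can occur: take $F(u)=u^{-\alpha}E\Phi(\Theta/u)$ or $F(u)=u^{-2}$ for large $u$.

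(c) The density in [10] is taken on the larger event $\{X_{\tau_u-}<u\}$. For $0<\gamma<1$ that paper also gives local limits in the space variable, which we do not revisit.

The second theorem shows that the hypotheses of [10] are forced by the first coordinate of $\mathbf Y^{(u)}$.

**Theorem 3.2.** *Assume (2.1). The following are equivalent.*

- *(a) For some $a(u)\to\infty$, the $P^{(u)}$-law of $Z^{(u)}/a(u)$ converges weakly to a probability measure $\mu$ on $\mathbb R$ with $\mu((0,\infty))>0$.*
- *(b) $J\in\mathcal S$; $A\in\mathrm{RV}(\gamma)$ for some $\gamma\in[0,1)$; and either $F\in\mathrm{RV}(-\beta)$ with $\beta>1-\gamma$, or $F\in\mathrm{MDA}(\Lambda)$.*
- *(c) $A\in\mathrm{RV}(\gamma)$ for some $\gamma\in[0,1)$; and either $F\in\mathrm{RV}(-\beta)$ with $\beta>1-\gamma$, or (ii) holds.*

*When these hold, Theorem 3.1 applies (with $\alpha=\beta+\gamma-1$ in case (i)), and $\mathbf Y^{(u)}$ converges to $\mathbf Y_\varphi$ with $\varphi(\lambda)=\lambda^{1-\gamma}$.*

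**Remark 3.2.** (a) The condition $\mu((0,\infty))>0$ is needed, since $\gamma=1$ gives $\mu=\delta_0$.

(b) Proposition 7.1 shows that neither the subexponentiality in (ii) nor the tightness in Theorem 3.1(1)(a) can be dropped. We have no criterion in terms of $\Pi$ for an exponential overshoot limit when $J\notin\mathcal S$. Nor do we classify the processes for which $\tau_u$ alone has a limit law.

## 4. Preliminaries to the proofs

We abbreviate $a=a(u)$, $r=r(u)$ and $G(h)=G([0,h])$. The letters $c,C$ denote positive constants.

The strong Markov property gives $G([y,y+h])\le G(h)$. Hence $G$ is subadditive, and for non-increasing $k\ge0$ and $y\ge0$,
$$\int_{[y,\infty)}k(w-y)\,G(dw)\le\int_{[0,\infty)}k(w)\,G(dw). \tag{4.1}$$
Also $G(\infty)=\infty$ and $G(h)\le e/\phi(1/h)$. By concavity,
$$1\wedge\lambda\le\phi(\lambda s)/\phi(s)\le1\vee\lambda, \tag{4.2}$$
and the same holds for $\Phi$.

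For a functional $\Xi\ge0$ and $x\ge0$, the compensation formula gives
$$E\big[\Xi(\tau_u,X_{[0,\tau_u)});\,\tau_u<\infty,\,O^{(u)}>x\big]=\int_0^\infty E\big[\Xi(t,X_{[0,t)})F(u+x+X_t^*);\,\overline X_t\le u\big]dt. \tag{4.3}$$
The event $\{O^{(u)}=0,\ Z^{(u)}>-u\}$ is null. Indeed, either $X$ is compound Poisson and $O^{(u)}>0$, or its potential measure has no atoms ([3], Section I.4) and a.s. no jump lands at $u$.

By (2.3) and (4.3), on $\{\tau_u<\infty,O^{(u)}>0\}$ the pair $(\overline X_{\tau_u-},\ \overline X_{\tau_u-}+Z^{(u)})$ has distribution
$$P(M\in dy)\,G(dw)\,F(u-y+w),\qquad 0\le y\le u,\ w\ge0. \tag{4.4}$$
As $M$ is the terminal value of a killed subordinator, $P(M\le1)>0$. So (4.4) gives $J(u)\le C\psi(u)$ for $u\ge1$.

The first proposition replaces Proposition 4.2 of [10]. Like that result it rests on Vigon's équations amicales, used here in integrated form. It compares $F$ with a function $f_u$ that need not converge.

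**Proposition 4.1.** *(1) Suppose that $T=J$ satisfies (2.4) with $a(u)\to\infty$. Define $r$ and $\varphi_u$ from this $a$, and put $f_u(x)=E[\varphi_u(\Theta)e^{-\Theta x}]$. Then*
$$\sup_{x\ge0}\Big|\frac{rF(u+xa)}{J(u)}-f_u(x)\Big|\to0. \tag{4.5}$$
*In particular $J(u)\sim F(u)/E\Phi(\Theta/a)$.*

*(2) If (i) holds, then $J\in\mathrm{RV}(-\alpha)$.*

*(3) If $F\in\mathrm{MDA}(\Lambda)$ with auxiliary function $a$, then $J(u)\sim F(u)/\phi(1/a)$, and $J\in\mathrm{MDA}(\Lambda)$ with the same auxiliary function.*

*Proof.* (1) Let $K$ be the measure on $[0,\infty)$ with Laplace transform $\phi(\lambda)/\lambda$. It consists of an atom at $0$, the drift, and a non-increasing density, the Lévy tail. Moreover $K*G$ is Lebesgue measure. By Tonelli's theorem, for $0<v<v'$,
$$\int_{[0,\infty)}\{J(v+y)-J(v'+y)\}K(dy)=\int_0^\infty\{F(v+w)-F(v'+w)\}dw=\int_v^{v'}F(w)\,dw .$$
Put
$$K_u(dy)=\frac{K(a\,dy)}{a\phi(1/a)},\qquad \phi_u(\lambda)=\frac{\phi(\lambda/a)}{\phi(1/a)},\qquad j_u(x)=\frac{J(u+xa)}{J(u)} .$$
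For $-1<x_1<x_2$ the identity becomes
$$\int_{x_1}^{x_2}\frac{F(u+xa)}{J(u)\phi(1/a)}\,dx=\int_{[0,\infty)}\{j_u(x_1+y)-j_u(x_2+y)\}K_u(dy). \tag{4.6}$$

The measure $K_u$ has Laplace transform $\phi_u(\lambda)/\lambda$. So $K_u([0,L])\le eL$ for $L\ge1$, and its density is at most $e$ on $[1,\infty)$. The range $y>L$ therefore contributes at most $e(x_2-x_1)j_u(x_1+L)$ to (4.6). The same bound holds with $j_u$ replaced by its limit $j(x)=Ee^{-\Theta x}$. On $[0,L]$ we have uniform convergence. Letting $u\to\infty$ and then $L\to\infty$, we may replace $j_u$ by $j$ in (4.6) with error $o(1)$. The right side is then
$$E\Big[(e^{-\Theta x_1}-e^{-\Theta x_2})\frac{\phi_u(\Theta)}{\Theta}\Big]=\int_{x_1}^{x_2}E[\phi_u(\Theta)e^{-\Theta x}]\,dx .$$

By (B), (4.2) and dominated convergence, we may replace $\phi$ by $\Phi$ throughout. The $f_u$ are uniformly Lipschitz on $[-1/2,\infty)$, and $f_u(x)\le E[(1+\Theta)e^{-\Theta x}]$, which tends to $0$ as $x\to\infty$. Since $F$ is monotone, (4.5) follows by averaging over short intervals. For the last assertion, note that $f_u(0)\ge E(1\wedge\Theta)>0$.

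(2) Put
$$F_0(u)=u^{-\alpha}E\phi(\Theta/u)=\frac1{\Gamma(\alpha)}\int_0^\infty\lambda^{\alpha-1}\phi(\lambda)e^{-\lambda u}\,d\lambda .$$
Then $\int F_0(u+w)G(dw)=u^{-\alpha}$, so $\pi_u(dw)=u^\alpha F_0(u+w)G(dw)$ is a probability measure. By (4.1), $\pi_u([xu,\infty))\le(1+x)^{-\alpha}$.

By (i), (B) and (4.2), $\ell=F/F_0$ is slowly varying. Potter's bound gives $\ell(u+w)\le2\ell(u)(1+w/u)^{\alpha/2}$ for large $u$, which supplies uniform integrability. Hence
$$u^\alpha J(u)=\int\ell(u+w)\,\pi_u(dw)\sim\ell(u).$$

(3) For an integer $L$, $F(u+w)\sim F(u)e^{-w/a}$ uniformly on $[0,La]$. Also
$$\int_{(La,\infty)}F(u+w)G(dw)\le\frac{G(a)}a\int_{u+(L-1)a}^\infty F(y)\,dy\le(1+o(1))\frac{e^{2-L}F(u)}{\phi(1/a)},$$
and $\int_{(La,\infty)}e^{-w/a}G(dw)\le e^{-L}/\phi(1/a)$ by (4.1). Hence $J(u)\sim F(u)/\phi(1/a)$. Since $a(u+xa)\sim a$, (4.2) gives $J(u+xa)/J(u)\to e^{-x}$. ∎

The next result recovers subexponentiality from the position before passage.

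**Proposition 4.2.** *Suppose $\psi\in\mathcal L$, and that for every $\varepsilon>0$ there is $h(u)\in(0,u)$ with*
$$\psi(u-h(u))=O(\psi(u)),\qquad \limsup P^{(u)}(Z^{(u)}<-h(u))\le\varepsilon .$$
*Then $J\sim\psi$ and $J\in\mathcal S$. These hypotheses hold if $\psi\in\mathrm{RV}(-\alpha)$.*

*Proof.* By (4.4) and (4.1), for $y_0>0$,
$$P(\tau_u<\infty,\ \overline X_{\tau_u-}>y_0,\ Z^{(u)}\ge-h(u))\le\psi(y_0)J(u-h(u))\le C\psi(y_0)\psi(u),$$
where $C$ does not depend on $y_0$. Hence
$$\lim_{y_0\to\infty}\limsup_{u\to\infty}P^{(u)}(\overline X_{\tau_u-}>y_0)=0. \tag{4.7}$$
By (4.4) again, $P(\tau_u<\infty,\overline X_{\tau_u-}\le y_0)$ lies between $P(M\le y_0)J(u)$ and $J(u-y_0)$. Together with $\psi\in\mathcal L$, this gives $J\sim\psi$.

In particular $\psi\le CJ$ on $[0,\infty)$, so
$$\int_{(y_0,u]}\psi(u-y)P(M\in dy)\le C\,P(\tau_u<\infty,\ \overline X_{\tau_u-}>y_0).$$
The integral over $[0,y_0]$ is asymptotic to $P(M\le y_0)\psi(u)$. By (4.7), the sum of two independent copies of $M$ has tail asymptotic to $2\psi$. Thus $\psi$ and $J$ are in $\mathcal S$.

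Now let $\psi\in\mathrm{RV}(-\alpha)$, and take $h(u)=u/2$. Put $\xi=X_{\tau_{u/2}}$ on $\{\tau_{u/2}<\infty\}$. If $Z^{(u)}<-u/2$ then $\xi\le u$. So, for $0<\delta<1/2$,
$$P(\tau_u<\infty,Z^{(u)}<-u/2)\le\psi(u/2)\psi(\delta u)+P((1-\delta)u<\xi\le u).$$
By (2.2), the last term is at most $\{\psi((1-\delta)u)-\psi(u+1)\}/P(M\le1)$. Divide by $\psi(u)$, and let $u\to\infty$ and then $\delta\downarrow0$. ∎

We also need the following standard consequence of Erickson's test.

**Lemma 4.1.** *$X_t^*/S_t\to1$ a.s. as $t\to\infty$.*

*Proof.* With finite mean this is the strong law. With infinite mean, the test ([12]; [9], Chapter 4) says that drift to $-\infty$ is equivalent to
$$A(\infty)=\infty\quad\text{and}\quad\int_1^\infty \frac{x}{A(x)}\,\Pi(dx)<\infty .$$
Let $S^+$ be the sum of the jumps larger than $1$. Since $A(kx)\ge A(x)$ for $k\ge1$, the test shows that $kS_t^+-S_t\to-\infty$ for every such $k$. Hence $S_t^+=o(S_t)$. Finally, $X-S^++S$ has bounded jumps and so is $O(t)$, while $S_t/t\to\infty$. ∎

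## 5. The case of an arbitrary negative tail

*Proof of Theorem 3.1.* **Part (1).** By (2.2), when $a\to\infty$, $O^{(u)}/a$ has a limit law if and only if $(M-u)/a$ does, and the limits agree. So under (a), (D) applies to $\psi$, and $\psi\in\mathcal L$.

If $\psi$ is regularly varying, Proposition 4.2 applies without using tightness. If $\psi\in\mathrm{MDA}(\Lambda)$, it applies with $h(u)=La(u)$ for large $L$, by tightness and (2.4). In both cases $J\sim\psi$ and (b) holds.

Under (b), $J\in\mathcal L$, so its norming function tends to infinity, and Proposition 4.1(1) applies. In the Fréchet case it gives (i). In the Gumbel case it gives $F(u+xa)/F(u)\to e^{-x}$ and $F(u)/\Phi(1/a)\sim J(u)$, hence (ii).

Conversely, (i) implies (b) by Proposition 4.1(2). Under (ii), the function $F(u)/\Phi(1/a(u))$ is long-tailed and satisfies (2.4), which forces $a\to\infty$. Then Proposition 4.1(3) and (B) give (b).

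Assume (b) from now on. By (C), $\psi\sim J$. This gives (3.1), and also
$$P^{(u)}(O^{(u)}>xa)\to Ee^{-\Theta x},\qquad x\ge0. \tag{5.1}$$
The tightness needed for (a) will come from part (3).

**Part (2).** For $x\ge0$ and $t>0$, define the random variables
$$p_x(t)=\frac{rF(u+xa+X^*_{rt})}{\psi(u)}\mathbf 1_{\{\overline X_{rt}\le u\}},\qquad \tilde p_x(t)=f_u(x+S_{rt}/a).$$
By (4.3), the first probability in (3.2) is
$$\int_0^\infty E\big[\mathbf 1_B(rt,X_{[0,rt)})\,p_x(t)\big]dt .$$
Weighting the law of $X_{[0,rt)}$ by $e^{-\theta S_{rt}/a}$ gives $e^{-t\varphi_u(\theta)}$ times the law of $\widetilde X_{[0,rt)}$. So the second probability in (3.2) is the same integral with $\tilde p_x$ in place of $p_x$. In particular,
$$E\tilde p_x(t)=E[\varphi_u(\Theta)e^{-t\varphi_u(\Theta)-\Theta x}],\qquad \int_L^\infty E\tilde p_x(t)\,dt\le Ee^{-L(1\wedge\Theta)}. \tag{5.2}$$

Fix $t_0>0$, and note that $r\to\infty$. By Lemma 4.1, almost surely, for large $u$ we have $M\le u$, and $X^*_{rt}=(1+o(1))S_{rt}\ge0$ uniformly in $t\ge t_0$. On $[0,\infty)$ the $f_u$ are uniformly bounded, uniformly Lipschitz and uniformly small at infinity. Therefore (4.5) gives
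$$\sup_{t\ge t_0}|p_x(t)-\tilde p_x(t)|\to0\quad\text{a.s.} \tag{5.3}$$
Bounded convergence and (5.2) yield $\int_0^\infty E(\tilde p_x-p_x)^+dt\to0$. By (5.1), $\int_0^\infty E(p_x-\tilde p_x)\,dt\to0$. Hence $\int_0^\infty E|p_x-\tilde p_x|\,dt\to0$, which proves (3.2).

By (4.3), $rg^{(u)}(rt)=E[p_0(t);X^*_{rt}\ge0]$. On this event $p_0(t)\le rF(u)/\psi(u)$, which is bounded. So (3.3) follows from (5.3) and bounded convergence. Integrating (3.3) over compact intervals shows that $P^{(u)}(Z^{(u)}\ge0)\to1$.

**Part (3).** Let $u=u_n$ with $\varphi_{u_n}\to\varphi$, and let $\Xi$ be bounded and Lipschitz on $\mathbb R\times\mathbb D[0,1]$. By (3.2),
$$E^{(u)}\big[\Xi(\tau_u/r,\mathbf X^{(u)});O^{(u)}>xa\big]=\int_0^\infty E\big[\Xi\big(t,(X^*_{srt}/a)_{s\le1}\big)\tilde p_x(t)\big]dt+o(1).$$
For fixed $t$, Lemma 4.1 gives $\sup_{s\le rt}|X_s^*-S_s|=o(a+S_{rt})$ a.s. Also $\tilde p_x(t)$ is bounded, and is uniformly small when $S_{rt}/a$ is large. Using (5.2) for large $t$, we may therefore replace $X^*$ by $S$. The integral becomes
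$$\int_0^\infty E\big[\varphi_u(\Theta)e^{-t\varphi_u(\Theta)-\Theta x}\,\Xi\big(t,(D^u_{st})_{s\le1}\big)\big]dt,$$
where, given $\Theta=\theta$, $D^u$ is a subordinator with exponent $\varphi_u(\theta+\cdot)-\varphi_u(\theta)$.

These exponents converge to that of $D$, so $D^u$ converges weakly to $D$ in the Skorokhod topology ([13], Corollary VII.3.6). The integral thus tends to
$$E[\Xi(W,(D_{sW})_{s\le1});U>x].$$
The case $x=0$ and (5.1) give tightness of $(O^{(u)}/a,\tau_u/r,\mathbf X^{(u)})$, and general $x$ identifies the limit. Evaluation at $s=1$ is continuous on $\mathbb D[0,1]$, so $\mathbf Y^{(u_n)}$ converges to $\mathbf Y_\varphi$. Every sequence has such a subsequence. Hence $Z^{(u)}/a$ is tight, and part (1) is complete.

If $A\in\mathrm{RV}(\gamma)$, then $\varphi_u(\lambda)\to\lambda^{1-\gamma}$ and $\mathbf Y^{(u)}$ converges. For the converse we show that the law of $\mathbf Y_\varphi$ determines $\varphi$. In case (ii), $Ee^{-\lambda D_W}=1/\varphi(1+\lambda)$, and $\varphi$ is analytic. In case (i), $P(W>t)=Ee^{-t\varphi(\Theta)}$ determines the law of $\varphi(\Theta)$. This determines the continuous non-decreasing function $\varphi$, because $\Theta$ has a positive density.

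So convergence of $\mathbf Y^{(u)}$ implies convergence of $\varphi_u$. As $a(u+1)\sim a(u)\to\infty$, it follows that $\Phi(\lambda/b)/\Phi(1/b)$ converges as $b\to\infty$. Thus $A\in\mathrm{RV}(\gamma)$ for some $\gamma\in[0,1]$.

In case (i), suppose only that $\tau_u$ has a non-degenerate limit under some scaling. By convergence of types, the laws of $W$ for different subsequential limits $\varphi$ differ only by a change of scale. The preceding argument determines $\varphi$ up to a constant factor, and $\varphi(1)=1$ fixes that factor. In case (ii), $W$ has rate $\varphi(1)=1$ for every $\varphi$. ∎

## 6. The converse theorem

If $A\in\mathrm{RV}(\gamma)$, then $E\Phi(\Theta/u)\sim\Phi(1/u)E\Theta^{1-\gamma}$. So (i) is then equivalent to $F\in\mathrm{RV}(-\beta)$ with $\beta=\alpha+1-\gamma$. With Proposition 4.1, this shows that (b) and (c) of Theorem 3.2 are equivalent. They imply (a) and the final assertion by Theorem 3.1(3), since $D_W>0$ when $\gamma<1$. It remains to prove that (a) implies (c).

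Assume (a) throughout this section, with its given function $a$. Write $\overline\mu(x)=\mu((x,\infty))$, and similarly for other measures. On $[0,\infty)$ define
$$V(B)=EG(M+B),\qquad m_u(dz)=F(u+z)V(dz).$$
We have $V([x,x+h])\le G(h)$. Since also $G([M,M+b])\ge G(b)-G(M)$, bounded convergence gives $V([0,b])\sim G(b)$ as $b\to\infty$.

By (4.4) and (4.1), for Borel $B\subset[0,\infty)$,
$$0\le m_u(B)-P(\tau_u<\infty,Z^{(u)}\in B)\le\psi(u)J(u)=o(\psi(u)).$$
Hence, at continuity points $x>0$ of $\overline\mu$, and for large $u$ respectively,
$$\frac{\overline m_u(xa)}{\psi(u)}\to\overline\mu(x),\qquad c\psi(u)\le m_u([0,\infty))\le2\psi(u). \tag{6.1}$$

Put $k_u(x)=F(u+xa)G(a)/\psi(u)$, a non-increasing function of $x$. We have $F(u+xa)V([0,xa])\le2\psi(u)$, and $G(a)\le2G(xa)/x$ for $x\le1$. Thus
$$\limsup k_u(x)<\infty\qquad\text{for every }x>0. \tag{6.2}$$
Choose continuity points $0<x_0<1<x_1$ with $\mu((x_0,x_1])>0$. By (6.1), the product of $k_u(x_0)$ and $V((x_0a,x_1a])/G(a)$ is bounded below for large $u$. Both factors are bounded above, so
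$$k_u(x_0)\ge c,\qquad V((x_0a,x_1a])\ge cG(a). \tag{6.3}$$

**Lemma 6.1.** *Let $v_n\ge u_n\to\infty$. Suppose $\overline m_{v_n}(xa(u_n))/\psi(u_n)\to\overline\nu(x)$ at continuity points $x>0$, where $\nu$ is a finite non-zero measure on $(0,\infty)$. Then*
$$\psi(v_n)/\psi(u_n)\to\overline\nu(0)/\overline\mu(0).$$
*If $\nu=\mu$ on $(0,\infty)$, then also $a(v_n)\sim a(u_n)$.*

*Proof.* Pass to a subsequence along which $\psi(v_n)/\psi(u_n)\to p\in[0,1]$ and $a(v_n)/a(u_n)\to\kappa\in[0,\infty]$. Applying (6.1) at $v_n$ shows that $p>0$ and that
$$\overline m_{v_n}(xa(v_n))/\psi(u_n)\to p\overline\mu(x).$$
If $\kappa=0$, then $\overline\nu(x)\le p\overline\mu(y)$ for all continuity points $x,y>0$, so $\nu=0$. Similarly $\kappa=\infty$ gives $\overline\mu(0)=0$. Hence $0<\kappa<\infty$, and $\overline\nu(\kappa x)=p\overline\mu(x)$ for $x>0$.

Letting $x\downarrow0$ identifies $p$. If $\nu=\mu$ on $(0,\infty)$, then $\overline\mu(\kappa x)=\overline\mu(x)$ for all $x>0$, which forces $\kappa=1$. ∎

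No regularity was assumed of $a$. The next lemma supplies it.

**Lemma 6.2.** *The following hold.*

*(1) As $b\to\infty$ there are $u_b\to\infty$ with $a(u_b)\sim b$.*

*(2) There is $\lambda_0>1$ with $V((b,\lambda_0b])\ge cG(b)$ for large $b$. Consequently*
$$\lim_{\delta\downarrow0}\limsup_{b\to\infty}G(\delta b)/G(b)=0. \tag{6.4}$$

*(3) If $u_n\to\infty$ and $0\le h_n=o(a(u_n))$, then $a(u_n+h_n)\sim a(u_n)$.*

*Proof.* By Fubini's theorem, for $x>0$ and $h\ge0$,
$$0\le\overline m_u(xa)-\overline m_{u+h}(xa)=\int_{(xa,\infty)}\Pi((u+z,u+z+h])\,V(dz)\le F(u+xa)G(h).$$
The right side equals $k_u(x)\psi(u)G(h)/G(a)$. By (6.2) and Lemma 6.1,
$$G(h_n)=o(G(a(u_n)))\quad\Longrightarrow\quad a(u_n+h_n)\sim a(u_n). \tag{6.5}$$
In particular $a(n+1)\sim a(n)$. So (1) holds with $u_b$ the first positive integer $n$ for which $a(n)\ge b$.

Next apply (6.3) at levels $u$ with $x_0a(u)\sim2b$. This gives the first claim of (2), with $\lambda_0=3x_1/x_0$. Since $V([0,b])\sim G(b)$, we get $G(\lambda_0b)\ge(1+c')G(b)$ for large $b$, with $c'>0$. Iterating gives (6.4). Finally, (3) follows from (6.4) and (6.5). ∎

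We can now separate the two factors of $m_u$. We look for levels just above which $F$ is almost constant. At those levels, the behaviour of $\mu$ near $0$ describes $G$.

**Proposition 6.1.** *$G\in\mathrm{RV}(\rho)$ for some $\rho\in(0,1]$.*

*Proof.* Take non-negative $\chi,\chi_0\in C_c(0,\infty)$, supported in $(0,L)$, with $\chi_0\ge1$ on $[1,\lambda_0]$. Put
$$V_\chi(b)=\int\chi(z/b)V(dz),\qquad \mu_\chi(\varepsilon)=\int\chi(z/\varepsilon)\mu(dz),\qquad R(b)=\frac{V_\chi(b)}{V_{\chi_0}(b)} .$$
By Lemma 6.2(2) and subadditivity, $V_{\chi_0}(b)\asymp G(b)$, and $R$ is bounded for large $b$. Uniform continuity of $\chi$ and $\chi_0$ gives $R(b')-R(b)\to0$ whenever $b'\sim b\to\infty$.

Suppose $b_n\to\infty$ and $R(b_n)\to\ell$. We claim that
$$\ell=\lim_{\varepsilon\downarrow0}\mu_\chi(\varepsilon)/\mu_{\chi_0}(\varepsilon). \tag{6.6}$$
Fix $\eta>0$, and make three choices.

- Choose $\eta'\in(0,1/2)$ such that $|R(b')-R(b)|\le\eta$ when $b$ is large and $|b'/b-1|\le2\eta'$.
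- By Lemma 6.2(3), choose $\delta\in(0,x_0/2)$ such that $|a(v)/a(u)-1|\le\eta'$ when $u$ is large and $u\le v\le u+2\delta a(u)$.
- By (6.2) and (6.3), choose an integer $N$ such that $F(u+\delta a)/F(u+2\delta a)\le(1+\eta)^N$ for large $u$.

Now let $0<\varepsilon<\delta/(2NL)$. By Lemma 6.2(1), choose $u_n\to\infty$ with $\varepsilon a(u_n)\sim b_n$. Divide $[u_n+\delta a(u_n),u_n+2\delta a(u_n)]$ into $N$ equal intervals. On one of them $F$ varies by a factor of at most $1+\eta$. Let $v_n$ be its left endpoint, and put $b_n'=\varepsilon a(v_n)$.

For large $n$ this interval contains $[v_n,v_n+Lb_n']$, and $|R(b_n')-R(b_n)|\le\eta$. Hence $R(b_n')$ is within a factor $1+\eta$ of
$$\frac{\int\chi(z/b_n')\,m_{v_n}(dz)}{\int\chi_0(z/b_n')\,m_{v_n}(dz)} .$$
After division by $\psi(v_n)$, the numerator and denominator tend to $\mu_\chi(\varepsilon)$ and $\mu_{\chi_0}(\varepsilon)$, by (6.1). The latter is positive. Indeed, by (6.3) and subadditivity, the denominator is at least
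$$F(u_n+x_0a(u_n))V_{\chi_0}(b_n')\ge c\,\psi(u_n)\frac{G(b_n')}{G(a(u_n))}\ge c_\varepsilon\psi(v_n).$$
Therefore, for every $\varepsilon<\delta/(2NL)$,
$$\frac{\ell-\eta}{1+\eta}\le\frac{\mu_\chi(\varepsilon)}{\mu_{\chi_0}(\varepsilon)}\le(1+\eta)(\ell+\eta).$$
This proves (6.6).

The right side of (6.6) does not depend on $(b_n)$, so $R(b)$ converges. As $\chi$ was arbitrary, $V(b\,dz)/V_{\chi_0}(b)$ converges vaguely on $(0,\infty)$. By (6.4) and $V([0,b])\sim G(b)$, the ratio $G(\lambda b)/V_{\chi_0}(b)$ then converges for all but countably many $\lambda>0$. The limits lie in $(0,\infty)$, because $G(\lambda b)\asymp V_{\chi_0}(b)$.

By the characterisation theorem ([5], Theorem 1.4.1), $G$ is regularly varying. Its index is positive by (6.4), and at most $1$ by subadditivity. ∎

*Completion of the proof of Theorem 3.2.* By Proposition 6.1, Karamata's theorem and (B), $A\in\mathrm{RV}(\gamma)$ with $\gamma=1-\rho\in[0,1)$. Also
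$$V(a\,dz)/G(a)\to\sigma(dz):=\rho z^{\rho-1}dz$$
vaguely on $[0,\infty)$.

We have $m_u(a\,dz)/\psi(u)=k_u(z)V(a\,dz)/G(a)$. Since $\sigma$ has no atoms, (6.1) and (6.2) show that every Helly limit $k$ of the $k_u$ satisfies $k\,d\sigma=d\mu$ on $(0,\infty)$. So these limits agree at their continuity points, and $k_u\to k$ there. For $s>0$ it follows that
$$\frac{m_{u+sa}(a\,dz)}{\psi(u)}=k_u(s+z)\frac{V(a\,dz)}{G(a)}\to k(s+z)\,\sigma(dz)$$
vaguely on $[0,\infty)$. The convergence is in fact weak, because $m_{u+sa}\le m_u$ gives tightness. We deduce that
$$\frac{\psi(u+sa)}{\psi(u)}\to Q(s):=\frac1{\overline\mu(0)}\int_0^\infty k(s+z)\,\sigma(dz).$$
When $Q(s)>0$ this is Lemma 6.1. When $Q(s)=0$ it follows from the lower bound in (6.1).

The function $k$ is non-increasing and $\sigma$-integrable, so $k(\infty)=0$. By dominated convergence, $Q$ is continuous, with $Q(0+)=1$ and $Q(\infty)=0$. By (2.2), $O^{(u)}/a$ therefore has a non-degenerate limit. Since $Z^{(u)}/a$ is tight, Theorem 3.1(1) gives (i) or (ii). Together with $A\in\mathrm{RV}(\gamma)$, this is (c). ∎

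## 7. Compound Poisson processes and random walks

Two examples show that the Gumbel case of Theorem 3.1 needs its extra conditions. Both use tails with very long exponential stretches, a device also used in [8].

**Proposition 7.1.** *There are spectrally positive Lévy processes with finite negative mean having each of the following properties.*

*(1) For some $a(u)\to\infty$, $O^{(u)}/a(u)$ has an exponential limit, but $J\notin\mathcal S$.*

*(2) $F\in\mathrm{MDA}(\Lambda)\cap\mathcal L$, but $O^{(u)}/a(u)$ has no non-degenerate limit for any $a(u)\to\infty$.*

*Proof.* Let $t_0=0$ and $t_k-t_{k-1}\ge k^4$, with equality unless $k\in\{2,4,8,\dots\}$. Put
$$c_{k+1}=c_k\exp\Big(-\frac{t_k}{k(k+1)}\Big),\qquad T(x)=\sum_{k\ge1}c_ke^{-x/k}.$$
Fix $c_1>0$ so small that $\sum k(k+1)c_k<1$ for every admissible choice of the $t_k$.

The ratio of term $j+1$ of $T(x)$ to term $j$ is $\exp((x-t_j)/(j(j+1)))$. So for $x\in[t_{k-1},t_k]$, term $k$ is the largest, and the terms with $|j-k|\ge2$ have negligible sum as $k\to\infty$. Hence $T(x+ky)/T(x)\to e^{-y}$, and $T\in\mathrm{MDA}(\Lambda)\cap\mathcal L$. Below, $N$ runs through the powers of $2$.

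(1) The law on $[0,\infty)$ with tail $T$ has Laplace transform $1-T(0)+\sum c_k/(1+ks)$, a Stieltjes function. Its reciprocal is a complete Bernstein function ([16], Theorem 7.3), which here is bounded. It therefore equals $1+\int_0^\infty(1-e^{-sx})F(x)\,dx$ for a non-increasing integrable $F$.

Take $X$ to be the driftless subordinator with Lévy tail $F$, minus $(1+\int F)t$. The Pollaczek–Khinchine formula gives $\psi=T$. So the normed overshoot has an exponential limit.

Choose $t_N\ge N^2/c_N$. For independent copies $M,M'$, keeping only term $N$ in the convolution gives
$$P(M+M'>t_N)\ge c_N^2t_NN^{-1}e^{-t_N/N}\ge Nc_Ne^{-t_N/N}.$$
But $\psi(t_N)\le4c_Ne^{-t_N/N}$ for large $N$. Thus $\psi\notin\mathcal S$, and $J\notin\mathcal S$ by (C).

(2) Let $X$ be the compound Poisson process with Lévy tail $F=T$, minus $t$. Let $\psi_n$ be the passage probability when only the first $n$ terms of $T$ are kept, and put $\kappa_n(\lambda)=\sum_{j\le n}c_j/(1/j-\lambda)$. Then $\kappa_n(1/(n+1))<1$. So the equation $\kappa_n=1$ has exactly one root $\lambda_k$ in each interval $(1/(k+1),1/k)$, $k\le n$. Partial fractions in the Pollaczek–Khinchine formula give
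$$\psi_n(u)=\sum_{k\le n}w_ke^{-\lambda_ku},\qquad w_k=\frac{1-\kappa_n(0)}{\lambda_k\kappa_n'(\lambda_k)}>0 .$$

Fix $t_1,\dots,t_{N-1}$, take $n=2N$, and let $t=t_N\to\infty$. For $k\le N$, $\lambda_k$ and $w_k$ converge to their values for $\psi_N$. In particular $\lambda_N\to\lambda^\circ\in(1/(N+1),1/N)$. For $N<k\le2N$, $c_k$ is a constant multiple of $e^{-(1/N-1/k)t}$, and the root equation gives
$$\frac{c_k}{1/k-\lambda_k}\to1-\kappa_N(1/k)>0 .$$
Hence $\lambda_k\to1/k$ and $w_k\asymp c_k$.

Let $u_N$ be the point at which terms $N$ and $2N$ of $\psi_{2N}$ are equal. Then
$$u_N/t\to\zeta:=1/(2N\lambda^\circ-1)>1 .$$
At $u_N$, the logarithm of term $k$, divided by $t$, tends to $-\zeta\lim\lambda_k$ for $k\le N$, and to $-1/N-(\zeta-1)/k$ for $k>N$. So terms $N$ and $2N$ dominate all the others. Uniformly in $x\ge0$,
$$\frac{\psi_{2N}(u_N+Nx)}{\psi_{2N}(u_N)}\to\tfrac12\big(e^{-N\lambda^\circ x}+e^{-x/2}\big),\qquad t\to\infty .$$

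Choose $t_N$ so large that $u_N\ge N$ and the error here is below $1/N$. The law of $M$ depends continuously, in total variation, on $F\in L^1$. So at the next stage we may also take $t_{2N}$ so large that $\sup|\psi-\psi_{2N}|\le\psi_{2N}(u_N)/N$, whatever the later choices. Since $N\lambda^\circ\to1$,
$$\frac{\psi(u_N+Nx)}{\psi(u_N)}\to\tfrac12\big(e^{-x}+e^{-x/2}\big),\qquad N\to\infty .$$
This law is neither exponential nor Pareto. By (2.2), (D) and convergence of types, the normed overshoot has no non-degenerate limit. ∎

Finally, let $(\Sigma_n)$ be a random walk drifting to $-\infty$, with steps unbounded above. As in [10], put $X_t=\Sigma_{N_t}$ for an independent unit rate Poisson process $(N_t)$. The walk and $X$ have the same overshoot and the same position before passage. So Theorem 3.1(1) and the equivalences of Theorem 3.2 hold for the walk, with $\Pi$ its step distribution.

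Moreover, given the walk, $\tau_u$ is a sum of independent standard exponential variables, one for each step up to passage. Under the conditions of Theorem 3.1 the number of these steps tends to infinity in $P^{(u)}$-probability, so its ratio to $\tau_u$ tends to $1$. The limit laws for the first three coordinates of $\mathbf Y^{(u)}$ therefore hold for the walk as well.
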